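\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{theorem}{Theorem}
\newtheorem*{lemA}{Lemma 2.1}
\newtheorem*{lemB}{Lemma 3.1}
\newtheorem*{lemC}{Lemma 3.2}
\newtheorem*{corA}{Corollary 4.1}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\G}{\mathbb G}
\newcommand{\LL}{\mathbb L}
\newcommand{\of}{\overline f}
\newcommand{\dto}{\overset{\mathfrak d}{\longrightarrow}}

\begin{document}

\title[Exponential chi squared limits]{Exponential chi squared limits without a local limit theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Aaronson--Sarig distributional limit theorem for random walk adic transformations. It uses neither a local limit theorem nor the unique ergodicity of the adic transformation.
\end{abstract}

\maketitle

\section*{\S0 Introduction}

Let $(X,\mathcal B,m,T)$ be a conservative, ergodic, measure preserving transformation of a $\sigma$-finite measure space. Write $S_n(F):=\sum_{j=0}^{n-1}F\circ T^j$ and $m(F):=\int F\,dm$. For measurable functions $R_n$ and a random variable $Y$, the notation $R_n\dto Y$ ({\it strong distributional convergence}, [A1, \S3.6]) means that the law of $R_n$ under each probability $\mathbb P\ll m$ tends to the law of $Y$.

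One calls $T$ {\it distributionally stable} when $S_n(F)/a_n\dto Y\,m(F)$ for all $F\in L^1_+$, with constants $a_n>0$ and a limit $0<Y<\infty$. If $\mathbb E(Y)=1$, the constants are the {\it return sequence} $a_n(T)$.

The classical examples come from the Darling--Kac theorem [DK] and have Mittag-Leffler limits. Aaronson and Sarig found a different law for {\it random walk adic transformations}. These are conservative, ergodic skew products whose orbits are the tail classes of an aperiodic, Markov driven random walk on $\Z^k\times\R^{D-k}$ (see \S1). The number $D$ is the {\it degree}. We reprove their result.

\begin{theorem}[{[AS]}]
If $(X,\mathcal B,m,T)$ is a random walk adic transformation of degree $D\ge1$, then
$$\frac{S_n(F)}{a_n(T)}\ \dto\ 2^{D/2}e^{-\frac12\chi^2_D}\,m(F)\qquad\forall\ F\in L^1_+,$$
where $\chi_D^2=|\xi|^2$ with $\xi$ standard Gaussian in $\R^D$, and
$$a_n(T)=\frac{n}{\sqrt{\det\Gamma}\,(4\pi\log_\lambda n)^{D/2}}.$$
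Here $\log\lambda$ is the topological entropy of the driving shift and $\Gamma$ is the asymptotic covariance matrix of the walk.
\end{theorem}

The proof in [AS] cuts an orbit into blocks and counts the visits of each block to a box by a local limit theorem. It then adds up the counts using a uniform ergodic theorem, obtained by compactifying the adic transformation. We keep the blocks and make two changes.

\begin{itemize}
\item The ratio ergodic theorem lets us choose the test function. We take a Fej\'er kernel whose Fourier transform is supported {\it near $0$}. Then only the estimate behind the central limit theorem is needed, and lattice and non-lattice directions are treated alike.
\item We estimate the {\it average} over a block instead of the sum. All blocks in a typical orbit segment have nearly the same average, so we need no asymptotics for their number or their lengths.
\end{itemize}

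The tools are the spectral gap of the transfer operator, the perturbation of a simple eigenvalue, and the ratio ergodic theorem. Aperiodicity enters only through the ergodicity of $T$, which is part of the hypothesis and is also used in [AS].

Definitions are in \S1 and the estimate for the shift is in \S2. The theorem is proved in \S3, and \S4 draws a consequence for rational ergodicity.

\smallskip
The limit law goes back to Ledrappier and Sarig [LS]. The plan of deducing it from an almost sure Gaussian formula, ($\star$) below, is that of [LS] and [AS]. The method of \S2 is Nagaev's ([N], [GH]), and kernels with compactly supported Fourier transform are a standard device in proofs of local limit theorems [St]. For later results on related systems see [ADDS], [Br], [BFRT] and [ACRT]. The last three rely on local limit theorems or on spectral bounds at frequencies away from $0$. We do not know of an earlier use of the ratio ergodic theorem to discard those frequencies.

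\section*{\S1 Adic and random walk adic transformations}

\subsection*{Adic transformations}
Fix a finite ordered alphabet $\mathcal S$ with at least two letters and a primitive matrix $A:\mathcal S\times\mathcal S\to\{0,1\}$. Let $\sigma$ be the shift on
$$\Sigma:=\{x\in\mathcal S^{\mathbb N}:\ A(x_i,x_{i+1})=1\ \ \forall\ i\ge1\}.$$
Points $x,z$ are {\it tail equivalent} if $\sigma^Nx=\sigma^Nz$ for some $N$. Order each tail class by comparing two points at the last coordinate where they differ. Let $\Sigma'$ be the union of the classes with no largest and no smallest element; it omits only countably many points. The {\it adic transformation} $\tau:\Sigma'\to\Sigma'$ sends a point to its successor.

Let $\lambda>1$ be the Perron eigenvalue of $A$, and let $Ar=\lambda r$ with $r>0$ and $\sum_sr(s)=1$. The $\tau$-invariant probability $\nu$ is given on admissible cylinders by
$$\nu([s_1,\dots,s_{N+1}])=\lambda^{-N}r(s_{N+1}).$$
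The $\sigma$-invariant Parry measure is $d\mu=h\,d\nu$, where $h>0$ depends only on $x_1$.

\subsection*{Random walk adic transformations}
Let $\G=\Z^k\times\R^{D-k}\subset\R^D$, with Haar measure $dy$ the product of counting and Lebesgue measures. Let $f:\Sigma\to\G$ be $\theta$-H\"older for some $\theta\in(0,1)$, so that $|f(x)-f(z)|=O(\theta^n)$ when $x$ and $z$ share their first $n$ letters. For a function $u$ on $\Sigma$ write $u_n:=\sum_{i=0}^{n-1}u\circ\sigma^i$.

The tail classes of the random walk $(x,y)\mapsto(\sigma x,y+f(x))$ in $X:=\Sigma'\times\G$ are the orbits of
$$T(x,y):=\Big(\tau x,\ y+\sum_{i\ge0}\big(f(\sigma^ix)-f(\sigma^i\tau x)\big)\Big).$$
The sum has finitely many non-zero terms, and $T$ preserves $dm:=d\nu\,dy$. (The opposite sign, printed in [AS], amounts to replacing $f$ by $-f$.)

One calls $T$ a {\it random walk adic transformation} when $f$ is {\it aperiodic}: no non-trivial character $\omega$ of $\G$ satisfies $\omega\circ f=\zeta\cdot(g\circ\sigma)/g$ with a constant $\zeta$ and a H\"older function $g$ of modulus one. By Guivarc'h's theorem [G] the walk is then exact, so $T$ is conservative and ergodic, as required in \S0. We make no other use of aperiodicity.

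\subsection*{Blocks}
Put $\of:=f-\int f\,d\mu$ and
$$Z_N(x,y):=y+\of_N(x).$$
The {\it $N$-block} of $p=(x,y)\in X$ is
\begin{equation}\label{block}
B_N(p):=\big\{\big(z,\ Z_N(p)-\of_N(z)\big):\ \sigma^Nz=\sigma^Nx\big\}.
\end{equation}
Thus $Z_N$ is constant on $N$-blocks.

The set $\{z:\sigma^Nz=\sigma^Nx\}$ is an interval in the ordered tail class of $x$, and it has $\sum_sA^N(s,x_{N+1})=O(\lambda^N)$ elements. If $z$ and $\tau z$ both belong to it, the sum defining $T(z,\cdot)$ equals $\of_N(z)-\of_N(\tau z)$. Hence:
\begin{equation}\label{cut}
\begin{gathered}
\text{the $N$-blocks partition each $T$-orbit}\\
\text{into segments of $O(\lambda^N)$ consecutive points.}
\end{gathered}
\end{equation}
A point $(x,y)$ is the last of its $N$-block exactly when $x$ belongs to $E_N:=\{x\in\Sigma':\sigma^N\tau x\ne\sigma^Nx\}$. For such $x$, the word $(x_1,\dots,x_N)$ is the largest that can precede $x_{N+1}$, so it is determined by $x_{N+1}$. Therefore
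\begin{equation}\label{last}
\nu(E_N)\le\sum_s\lambda^{-N}r(s)=\lambda^{-N}.
\end{equation}

\section*{\S2 Limit theory for the shift}

Let $\LL$ be the Banach algebra of complex $\theta$-H\"older functions on $\Sigma$. For $t\in\mathbb C^D$ define $P_t:\LL\to\LL$ by
$$P_tv(x):=\lambda^{-1}\sum_{\sigma z=x}e^{it\cdot\of(z)}v(z).$$
This family is analytic in $t$. Since $P_t^nv=P_0^n(e^{it\cdot\of_n}v)$ and $\nu(P_0v)=\nu(v)$,
\begin{equation}\label{char}
\int e^{it\cdot\of_n}v\,d\nu=\nu(P_t^nv).
\end{equation}

We quote two textbook facts. By the Ruelle--Perron--Frobenius theorem [PP, Theorem 2.2], $P_0^n$ converges exponentially fast in operator norm to the rank one projection $\Pi_0v:=\nu(v)h$. By the perturbation theorem for a simple isolated eigenvalue ([K, Chapter VII, \S1], [PP, Chapter 4]), there are then $\rho<1$ and, on a complex neighbourhood $U$ of $0$, an analytic function $\kappa$ with $\kappa(0)=0$ and an analytic family of projections $\Pi_t$ extending $\Pi_0$, such that
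\begin{equation}\label{pert}
\sup_{t\in U}\big\|P_t^n-e^{n\kappa(t)}\Pi_t\big\|=O(\rho^n).
\end{equation}

\begin{lemA}
The matrix $\Gamma:=\lim_n\frac1n\int\of_n(\of_n)^{\top}d\mu$ exists and is positive definite. There are $C,c>0$ and $\delta\in(0,1)$ such that
\begin{itemize}
\item[(a)] $\|P_t^n\|\le Ce^{-cn|t|^2}$ for all $t\in[-\delta,\delta]^D$ and $n\ge1$;
\item[(b)] $P^n_{t/\sqrt n}\,v\to e^{-\frac12t\cdot\Gamma t}\,\nu(v)\,h$ uniformly on $\Sigma$, for each $t\in\R^D$ and $v\in\LL$.
\end{itemize}
\end{lemA}

\begin{proof}
By \eqref{char} and \eqref{pert},
$$\int e^{it\cdot\of_n}d\mu=e^{n\kappa(t)}\nu(\Pi_th)+O(\rho^n)\quad\text{on }U.$$
The error is analytic, so by Cauchy's estimates its derivatives at $0$ are also $O(\rho^n)$. Differentiating once at $0$ gives $0=n\kappa'(0)+O(1)$, whence $\kappa'(0)=0$. Differentiating twice gives
$$\int\of_n(\of_n)^{\top}d\mu=-n\kappa''(0)+O(1).$$
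So $\Gamma=-\kappa''(0)$ exists and is positive semidefinite.

Suppose that $t\in\R^D$ and $t\cdot\Gamma t=0$, and put $u:=t\cdot\of$. By the last display, $(u_n)$ is bounded in $L^2(\mu)$. Following Leonov [Le], let $g$ be a weak limit point of $g^{(M)}:=\frac1M\sum_{n=1}^Mu_n$. Since $g^{(M)}-g^{(M)}\circ\sigma=u-\frac1Mu_M\circ\sigma$, we have $u=g-g\circ\sigma$ a.e. Then for every $N$,
$$t\cdot y+g(x)=t\cdot Z_N(x,y)+g(\sigma^Nx)\quad\text{a.e.}$$
The right side is constant on $N$-blocks, and $p$ and $Tp$ share an $N$-block for large $N$. So the left side is $T$-invariant, hence a.e.\ constant. As $\G$ spans $\R^D$, this forces $t=0$. Thus $\Gamma$ is positive definite.

Now $\kappa(t)=-\frac12t\cdot\Gamma t+O(|t|^3)$, and (b) follows from \eqref{pert}. So does (a), once $c$ and $\delta$ are small enough that $\operatorname{Re}\kappa(t)\le-c|t|^2$ and $\rho\le e^{-c|t|^2}$ on $[-\delta,\delta]^D\subset U$.
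\end{proof}

\section*{\S3 Proof of the theorem}

With $\delta$ as in Lemma 2.1, let $K(t):=\prod_{i=1}^D(1-|t_i|/\delta)^+$. Our test function is the Fej\'er kernel
$$W(x,y):=\frac1{(2\pi)^D}\int_{\R^D}K(t)e^{-it\cdot y}dt=\prod_{i=1}^D\frac{1-\cos\delta y_i}{\pi\delta y_i^2}.$$
Each factor lies in $[0,1]$, has integral $1$ over $\R$ and, by Poisson summation, has sum $1$ over $\Z$. So $0\le W\le1$ and $m(W)=1$. Denote the centred Gaussian density with covariance $\Gamma$ by
$$\gamma(w):=\frac1{(2\pi)^D}\int_{\R^D}e^{-\frac12t\cdot\Gamma t}e^{-it\cdot w}dt=\frac{e^{-\frac12w\cdot\Gamma^{-1}w}}{\sqrt{(2\pi)^D\det\Gamma}}.$$
For large $n$ define $\ell=\ell(n)$ by
$$\ell^D\lambda^\ell\le n<(\ell+1)^D\lambda^{\ell+1},$$
so that $\ell\sim\log_\lambda n$. We shall prove that for $m$-a.e.\ $(x,y)$,
\begin{equation}\tag{$\star$}
\frac{\ell^{D/2}}n\,S_n(W)(x,y)-\gamma\Big(\frac{\of_\ell(x)}{\sqrt\ell}\Big)\xrightarrow[n\to\infty]{}0,
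\end{equation}
and then deduce the theorem.

\subsection*{Overview of the proof of ($\star$)}
Up to negligible ends, an orbit segment of length $n$ is a union of $\ell$-blocks. The average of $W$ over an $\ell$-block is determined asymptotically by the value of $Z_\ell/\sqrt\ell$ on it (Lemma 3.1). This value is nearly the same for all the blocks, because the whole segment lies in a single block of slightly higher order (Lemma 3.2).

\subsection*{Proof of ($\star$)}

\begin{lemB}
As $\ell\to\infty$, uniformly in $p\in X$,
$$\frac{\ell^{D/2}}{\#B_\ell(p)}\sum_{q\in B_\ell(p)}W(q)=\gamma\Big(\frac{Z_\ell(p)}{\sqrt\ell}\Big)+o(1).$$
\end{lemB}

\begin{proof}
Let $p=(x,y)$ and $\Phi_{\ell,t}:=P_t^\ell1/P_0^\ell1$. Then $\Phi_{\ell,t}(\sigma^\ell x)$ is the average of $e^{it\cdot\of_\ell(z)}$ over $\{z:\sigma^\ell z=\sigma^\ell x\}$. By \eqref{block} and the definition of $W$,
$$\frac1{\#B_\ell(p)}\sum_{q\in B_\ell(p)}W(q)=\frac1{(2\pi)^D}\int_{\R^D}K(t)\,\Phi_{\ell,t}(\sigma^\ell x)\,e^{-it\cdot Z_\ell(p)}dt.$$
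Replace $t$ by $t/\sqrt\ell$ and compare with the integral defining $\gamma$. The error in the lemma is at most
$$\frac1{(2\pi)^D}\int_{\R^D}\sup_\Sigma\Big|K(t/\sqrt\ell)\,\Phi_{\ell,t/\sqrt\ell}-e^{-\frac12t\cdot\Gamma t}\Big|\,dt,$$
which does not depend on $p$. Recall that $P_0^\ell1\to h>0$ uniformly. So the integrand tends to $0$ for each $t$ by Lemma 2.1(b). Since $K$ vanishes off $[-\delta,\delta]^D$, Lemma 2.1(a) bounds the integrand by $O(e^{-c|t|^2})+e^{-\frac12t\cdot\Gamma t}$. Dominated convergence finishes the proof.
\end{proof}

\begin{lemC}
For a.e.\ $p=(x,y)$, with $\ell=\ell(n)$,
$$\max_{0\le j<n}\big|Z_\ell(T^jp)-\of_\ell(x)\big|=o(\sqrt\ell)\quad\text{as }n\to\infty.$$
\end{lemC}

\begin{proof}
Let $N:=\ell+\lceil\ell^{1/3}\rceil$. By \eqref{last} and the $\tau$-invariance of $\nu$,
$$\nu\big\{x:\ \tau^jx\in E_N\text{ for some }0\le j<(\ell+1)^D\lambda^{\ell+1}\big\}=O\big(\ell^D\lambda^{-\ell^{1/3}}\big),$$
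which is summable in $\ell$. By the Borel--Cantelli lemma, for a.e.\ $p$ and all large $n$, the points $T^jp$ with $0\le j<n$ lie in one $N$-block. Hence $Z_N(T^jp)=Z_N(p)$ for these $j$. Since $|Z_N-Z_\ell|\le(N-\ell)\sup|\of|$ everywhere,
\[
\big|Z_\ell(T^jp)-\of_\ell(x)\big|\le|y|+2\lceil\ell^{1/3}\rceil\sup|\of|.\qedhere
\]
\end{proof}

\begin{proof}[Completion of the proof of \rm($\star$)]
Fix $p=(x,y)$ as in Lemma 3.2. By \eqref{cut}, the segment $\{T^jp:0\le j<n\}$ consists of complete $\ell$-blocks and at most two incomplete ones. The latter contain $n'=O(\lambda^\ell)=O(n\ell^{-D})$ points in all.

The function $\gamma$ is uniformly continuous. So by Lemmas 3.1 and 3.2, the average of $\ell^{D/2}W$ over each of the complete blocks is $\gamma(\of_\ell(x)/\sqrt\ell)+o(1)$, uniformly over these blocks. As $0\le W\le1$,
$$\frac{\ell^{D/2}}nS_n(W)(p)=\frac{n-n'}n\Big(\gamma\Big(\frac{\of_\ell(x)}{\sqrt\ell}\Big)+o(1)\Big)+O\Big(\frac{\ell^{D/2}n'}n\Big).$$
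Since $\gamma$ is bounded and $n'/n=O(\ell^{-D})$, this is ($\star$).
\end{proof}

\subsection*{Proof that ($\star$) implies the theorem}
Let $F\in L^1_+$. As $T$ is conservative and ergodic, Hopf's ratio ergodic theorem [A1, \S2.2] gives $S_n(F)/S_n(W)\to m(F)$ a.e. Because $\gamma$ is bounded, ($\star$) yields
\begin{equation}\label{all}
\frac{\ell^{D/2}}nS_n(F)(x,y)-m(F)\,\gamma\Big(\frac{\of_\ell(x)}{\sqrt\ell}\Big)\longrightarrow0\quad\text{a.e.}
\end{equation}

By \eqref{char} and Lemma 2.1(b), for each $t\in\R^D$,
$$\int e^{it\cdot\of_\ell/\sqrt\ell}\,v\,d\nu\longrightarrow e^{-\frac12t\cdot\Gamma t}\,\nu(v)$$
for $v\in\LL$, hence by density for all $v\in L^1(\nu)$. Given a probability $\mathbb P\ll m$, take for $v$ the density of its marginal on $\Sigma$. L\'evy's continuity theorem then shows that $\of_\ell/\sqrt\ell\dto\Gamma^{1/2}\xi$. Together with \eqref{all}, this gives
$$\frac{\ell^{D/2}}nS_n(F)\ \dto\ m(F)\,\gamma(\Gamma^{1/2}\xi)=\frac{2^{D/2}e^{-\frac12\chi_D^2}}{(4\pi)^{D/2}\sqrt{\det\Gamma}}\,m(F).$$
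Finally, $\ell\sim\log_\lambda n$ and $\mathbb E\big(2^{D/2}e^{-\frac12\chi^2_D}\big)=1$. The theorem follows, with the stated return sequence. \qed

\section*{\S4 Application to rational ergodicity}

The same estimate recovers bounded rational ergodicity ([A2]; compare [ANSS]). It shows that $a_n(T)$ is also the return sequence in the sense of that theory.

\begin{corA}
For $\Omega:=\Sigma'\times(\G\cap[-1,1]^D)$,
$$\sup_XS_n(1_\Omega)=O(a_n(T))\quad\text{and}\quad\int_\Omega S_n(1_\Omega)\,dm\sim m(\Omega)^2a_n(T).$$
\end{corA}

\begin{proof}
By Lemma 3.1, the average of $W$ over every $\ell$-block is $O(\ell^{-D/2})$. Cutting any orbit segment into blocks as above gives
$$\sup_XS_n(W)=O(n\ell^{-D/2})+O(\lambda^\ell)=O(a_n(T)).$$
The first claim follows because $\inf_\Omega W>0$. So $S_n(1_\Omega)/a_n(T)$ is uniformly bounded, and the theorem gives the convergence of its mean over $\Omega$ to $m(\Omega)$.
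\end{proof}

\end{document}
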